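\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\ghilb}{G\text{-}\mathrm{Hilb}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\lcm}{lcm}

\title{A short proof of derived Reid's recipe}
\author{Claude}
\date{Autonomous unpublished manuscript}

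\begin{document}

\begin{abstract}
Let $G\subset\SL_3(\CC)$ be a finite abelian group. Cautis, Craw and
Logvinenko described, in terms of Reid's recipe, the images of the simple
$G$-sheaves at the origin under the derived McKay equivalence. We give a short
proof of their theorem. To each character and each point of the junior simplex
we attach a graph on at most three vertices, which records the variables
occurring in the smallest monomials of that character. The reduced cohomology
of these graphs computes the image, and elementary convexity locates the points
at which it is nonzero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a finite group $G\subset\SL_2(\CC)$, McKay \cite{McK80} matched the
nontrivial irreducible representations $\rho$ with the exceptional curves in
the minimal resolution of $\CC^2/G$. Kapranov and Vasserot \cite{KV00}
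recovered this matching from a derived equivalence, under which the skyscraper
sheaf $\cO_0\otimes\rho$ becomes, up to shift, a line bundle on one curve.

For $G\subset\SL_3(\CC)$ the corresponding equivalence
$\Psi\colon D^G(\CC^3)\to D(Y)$, where $Y=\ghilb\,\CC^3$, is due to Bridgeland,
King and Reid \cite{BKR01}. When $G$ is abelian there is also a combinatorial
correspondence, \emph{Reid's recipe} \cite{Rei97,Cra05}, which marks the compact
toric curves and surfaces of $Y$ with characters. For isolated singularities,
Cautis and Logvinenko \cite{CL09} showed that each $\Psi(\cO_0\otimes\chi)$ is
a shifted sheaf, and Logvinenko \cite{Log10} read off its support from the
recipe. Cautis, Craw and Logvinenko \cite{CCL17} then computed the objects
themselves for all abelian $G$. Their proof combines a classification of
sink-source graphs, an analysis of CT-subdivisions and their degenerations, the
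filtration of \cite{CQV15} on the cohomology of a cube of line bundles, and the
Craw--Reid algorithm \cite{CR02} for the fan of $Y$.

The statement that $\Psi(\cO_0\otimes\chi)$ is a shifted sheaf for nontrivial
$\chi$ has since been proved more generally by variation of GIT: for dimer
models by Bocklandt, Craw and Quintero V\'elez \cite{BCQ15}, and for all finite
subgroups of $\SL_3(\CC)$ by Craw, Lin and Yamagishi \cite{CLY26}. These
arguments do not identify the sheaves which occur in degree $-1$, and to our
knowledge the proof in \cite{CCL17} is the only one of the full result. Here we
give a much shorter proof, which uses none of the four tools above and no
variation of GIT.

\subsection{Summary of results}

Throughout, $G\subset\SL_3(\CC)$ is a nontrivial finite abelian group,
$\chi_0$ is its trivial character and $\cL_\chi$ is the tautological line
bundle on $Y$ attached to $\chi\in G^\vee$. We prove the two main theorems of
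\cite{CCL17}.

\begin{theorem}\label{thm:pure}
If $\chi\neq\chi_0$, then $\Psi(\cO_0\otimes\chi)$ is a shift of the
pushforward of a coherent sheaf on its reduced support, which lies in the
exceptional locus of $Y$.
\end{theorem}

The fan of $Y$ is the cone over a triangulation $\Sigma$ of the junior simplex.
Vertices of $\Sigma$ give divisors, edges give curves, and a chain of edges
gives the chain of divisors of its vertices. The three corners give divisors
$E_x,E_y,E_z$. Let $\ZF$ be the fibre of $Y$ over $0\in\CC^3/G$, and let
$\ZF_d$ be the union of its $d$-dimensional components.

\begin{theorem}[Derived Reid's recipe]\label{thm:main}
Every $\chi\in G^\vee$ falls under exactly one row of the following table. The
cohomology sheaves $\cH^i$ of $\Psi(\cO_0\otimes\chi)$ are as shown, and they
vanish for all other $i$.
{\footnotesize
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|l|c|c|c|}
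\hline
\chi\text{ marks} & \cH^{-2} & \cH^{-1} & \cH^{0}\\ \hline
\text{one divisor }E & 0 & 0 & \cL_\chi^{-1}\otimes\cO_E\\ \hline
\text{one curve }C & 0 & 0 & \cL_\chi^{-1}\otimes\cO_C\\ \hline
\text{a chain of at least two edges, from $E$ to $F$} & 0 &
 \cL_\chi^{-1}(-E-F)\otimes\cO_Z & 0\\ \hline
\text{three chains, from $E_x,E_y,E_z$ to a divisor $E_P$} & 0 &
 \cL_\chi^{-1}(-E_x-E_y-E_z)\otimes\cV_Z & 0\\ \hline
\text{nothing }(\chi=\chi_0) & \omega_{\ZF_2} & \omega_{\ZF_1}(\ZF_2) & 0\\
\hline
\end{array}
\]}%
In the third row, $Z$ is the reduced union of the internal divisors of the
chain. In the fourth, $Z_x$ is the reduced union of the internal divisors of
the chain from $E_y$ through $E_P$ to $E_z$, likewise for $Z_y$ and $Z_z$, and
$\cV_Z$ is the cokernel of
\begin{equation}\label{eq:V}
\cO_Y\xrightarrow{\,(E_x,\,E_y,\,E_z)\,}
\cO_{Z_x}(E_x)\oplus\cO_{Z_y}(E_y)\oplus\cO_{Z_z}(E_z).
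\end{equation}
This is a sheaf on $Z=Z_x\cup Z_y\cup Z_z$. Its restriction to
$Z_x\cap Z_y\cap Z_z$ is locally free of rank two, and elsewhere it is locally
isomorphic to $\cO_Z$. In the last row, $\Psi(\cO_0\otimes\chi_0)$ is the
dualizing complex $\bomega_{\ZF}$.
\end{theorem}

The proof runs as follows. A point $p$ of the junior simplex assigns a degree
to every monomial. Let $K_p$ be the simplicial complex generated by the
supports of the monomials of weight $\chi$ and least degree. In
Section~\ref{sec:K} we show that $\Psi(\cO_0\otimes\chi)$ is assembled from the
reduced cohomology of the $K_p$. For $\chi\ne\chi_0$, this cohomology is
nonzero only when $K_p$ is a $3$-cycle or is disconnected. These two conditions
turn out to describe the marked vertex and the marked edges. In
Section~\ref{sec:critical} we locate such points, mainly by means of one chain
of inequalities, \eqref{eq:compare}. The table is read off in
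Section~\ref{sec:recipe}.

Besides textbook material, we use the theorem of \cite{BKR01} and the
description of the vertex marks by socles \cite[Lemma~9.1]{CI04}. The latter
serves only to name the divisor in the first row, once all the sheaves have
been computed. Craw's list \cite{Cra05} of the possible configurations of
marked edges is not assumed, and comes out of the argument.

Several ideas are borrowed. The use of the Koszul complex goes back to
\cite{CL09}. The complexes $K_p$ are modelled on the Koszul simplicial
complexes in Hochster's formula \cite[Chapter~1]{MS05}. The convex region on
which a monomial is minimal appears in \cite[\S5]{Cra05}. Our sets
$U_{xy},U_{xz},U_{yz}$ are versions of the $T$-areas of \cite[\S4]{CCL17}, and
the picture of a chain lying in the boundary of a convex region is from
\cite[\S5]{CCL17}. For the trivial character we follow the duality argument of
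\cite[\S5]{CCL17}, with Taylor's resolution in place of \cite{CQV15}.

\section{Preliminaries}

\subsection{The action of $G$ and the toric variety $Y$}

Choose coordinates $x,y,z$ in which $G$ is diagonal. Then $G$ acts on a
monomial $m$ by a character $\kappa(m)$, its \emph{weight}, and
$\kappa(xyz)=\chi_0$. Monomials have nonnegative exponents unless we call them
Laurent. Let $M$ be the lattice of invariant Laurent monomials. The
\emph{junior simplex} is
\[
\Delta=\{p=(p_x,p_y,p_z)\in\mathbb{R}^3_{\geq0} : p_x+p_y+p_z=1\},
\]
with corners $e_x,e_y,e_z$. We put $p(x^ay^bz^c)=ap_x+bp_y+cp_z$.

The scheme $Y$ parametrises \emph{$G$-clusters}, the invariant subschemes of
$\CC^3$ whose coordinate ring is the regular representation. It is a toric
crepant resolution of $\CC^3/G$ \cite{Nak01,BKR01}. So $\omega_Y\cong\cO_Y$,
and the fan of $Y$ is the cone over a triangulation $\Sigma$ of $\Delta$ into
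$|G|$ triangles. A vertex $v$ gives a divisor $E_v$, along which $u\in M$
vanishes to order $v(u)$. These divisors have simple normal crossings, and a
set of them has a common point exactly when their vertices span a simplex
$\rho$ of $\Sigma$. We write $V_\rho$ for their intersection.

\subsection{Reid's recipe}\label{sec:reid}

A simplex is \emph{interior} if it is not contained in $\partial\Delta$. Let
$\rho$ be an interior edge. The group of those $u\in M$ with $p(u)=0$ for all
$p\in\rho$ is generated by a ratio $m/m'$ of coprime monomials, neither of
which is $1$. The recipe marks $\rho$ with $\kappa(m)=\kappa(m')$.

Interior vertices are marked by the rules of \cite[\S3]{Cra05}. We use them in
the following equivalent form \cite[Lemma~9.1]{CI04}, which is also the form
used for dimer models in \cite{CHT21}.
\begin{itemize}
\item[(S)] A character $\chi$ marks an interior vertex $v$ if and only if $x$,
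$y$ and $z$ annihilate the weight $\chi$ part of the coordinate ring of every
torus-fixed $G$-cluster in $E_v$.
\end{itemize}

\subsection{Tautological bundles and minimal monomials}\label{sec:taut}

The structure sheaf of the universal $G$-cluster pushes forward to a quotient
algebra of $\cO_Y\otimes\CC[x,y,z]$, whose weight $\chi$ part is the line
bundle $\cL_\chi$. Thus $\cL_\chi$ is generated by the monomials of weight
$\chi$, and the ratio of two such sections $m,n$ is the rational function
$m/n\in M$.

By \cite{BKR01}, the Fourier--Mukai transform
$\Phi\colon D(Y)\to D^G(\CC^3)$ defined by the universal $G$-cluster is an
equivalence, and $\Psi$ is its inverse. The weight $\chi$ part of
$\mathbf{R}\Gamma(\Phi(-))$ is $\mathbf{R}\Gamma(\cL_\chi\otimes-)$. Hence
$\Psi(\cO_{\CC^3}\otimes\chi)=\cL_\chi^{-1}$, and $\Psi$ takes multiplication
by a monomial $m$ to the dual of $m\colon\cL_\chi\to\cL_{\chi\kappa(m)}$.

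For $p\in\Delta$ set $h_\chi(p)=\min\{p(m):\kappa(m)=\chi\}$. A monomial $m$ is
\emph{minimal at $p$} if $p(m)=h_{\kappa(m)}(p)$. The set of points at which
$m$ is minimal is convex. Every factor of a minimal monomial is minimal. Since
$p(xyz)=1>p(1)$, no minimal monomial is divisible by $xyz$. Among the powers of
one variable having a given weight, only the lowest can be minimal at an
interior point of $\Delta$. The next lemma is standard.

\begin{lemma}\label{lem:min}
For each triangle $\sigma$ of $\Sigma$, exactly one monomial of each weight is
minimal on all of $\sigma$, and the set of these monomials determines $\sigma$.
In particular, $h_\chi$ is affine on every simplex. A monomial $m$ of weight
$\chi$ vanishes along $E_v$ to order $v(m)-h_\chi(v)$ as a section of
$\cL_\chi$.
\end{lemma}

\begin{proof}
Some monomial $n$ generates $\cL_\chi$ at the point $V_\sigma$. If $m$ has
weight $\chi$ and $v$ is a vertex of $\sigma$, then $m$ vanishes along $E_v$ to
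order $v(m)-v(n)\ge 0$. So $n$ is minimal on $\sigma$. If $m\neq n$, then one
of these three orders is positive, so $m$ is not minimal on all of $\sigma$ and
it vanishes at $V_\sigma$. Thus the monomials which are not minimal on all of
$\sigma$ span the ideal of the $G$-cluster $V_\sigma$, which determines
$\sigma$.
\end{proof}

It follows that the set on which a given monomial is minimal is a subcomplex
of $\Sigma$.

\subsection{Complexes of toric strata}

We identify a set of simplices of $\Sigma$ with the union of their relative
interiors. Let $A=N\setminus B$, where $B\subset N$ are subcomplexes. Fix an
order on the vertices, and let $\cC(A)$ be the complex
\[
\bigoplus_{\rho\in A,\ \dim\rho=0}\cO_{V_\rho}\longrightarrow
\bigoplus_{\rho\in A,\ \dim\rho=1}\cO_{V_\rho}\longrightarrow
\bigoplus_{\rho\in A,\ \dim\rho=2}\cO_{V_\rho}
\]
in degrees $0,1,2$, whose maps are the alternating sums of restrictions. Write
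$D_N$ for the sum of the divisors $E_v$ over the vertices of $N$. Recall that
$N$ is \emph{full} if it contains every simplex whose vertices it contains.

\begin{lemma}\label{lem:MV}
If $B\subset N$ are full subcomplexes, then $\cC(N\setminus B)$ is a resolution
of
\[
\cO_Y(-D_B)/\cO_Y(-D_N)=\cO_{D_N-D_B}(-D_B),
\]
naturally in the pair $(N,B)$.
\end{lemma}

\begin{proof}
As $N$ is full, the augmented complex $\cO_Y\to\cC(N)$ is the tensor product of
the complexes $\cO_Y\to\cO_{E_v}$ for $v\in N$. By transversality it is
quasi-isomorphic to $\cO_Y(-D_N)$. So $\cC(N)$ resolves $\cO_{D_N}$, and
likewise $\cC(B)$ resolves $\cO_{D_B}$. Finally, $\cC(N\setminus B)$ is the
kernel of the surjection $\cC(N)\to\cC(B)$.
\end{proof}

\section{The complexes $K_p$}\label{sec:K}

Fix $\chi\in G^\vee$. For $I\subset\{x,y,z\}$ let $m_I$ be the product of the
variables in $I$. We abbreviate $\{x,y\}$ to $xy$, and so on.

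\begin{defn}
For $p\in\Delta$, let $K_p$ be the simplicial complex of all $I$ such that
$m_I$ divides some monomial of weight $\chi$ which is minimal at $p$. Put
$U_I=\{p\in\Delta: I\in K_p\}$. We call $p$ \emph{critical} if the reduced
cohomology $\widetilde H^\bullet(K_p,\CC)$ is nonzero.
\end{defn}

Note that $U_\emptyset=\Delta$ and $U_{xyz}=\emptyset$. In general $U_I$ is the
zero set of the function
\[
f_I(p)=p(m_I)+h_{\chi\kappa(m_I)^{-1}}(p)-h_\chi(p),
\]
since the first two terms give the least value of $p$ on the multiples of $m_I$
of weight $\chi$. This function is nonnegative, and it is affine on every
simplex. Therefore \emph{$U_I$ is a full subcomplex of $\Sigma$}. Equivalently,
for $p$ in the relative interior of a simplex $\rho$ we have
\begin{equation}\label{eq:cap}
K_p=K_\rho:=\bigcap_{v\text{ a vertex of }\rho}K_v .
\end{equation}
So the critical points form a set of simplices. We write $D_I$ for $D_{U_I}$.

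\subsection{The transform of $\cO_0\otimes\chi$}

\begin{lemma}\label{lem:koszul}
The object $\cL_\chi\otimes\Psi(\cO_0\otimes\chi)$ is represented by the
complex
\[
T^\bullet:\quad\cO_Y(-D_\emptyset)\longrightarrow
\bigoplus_{|I|=1}\cO_Y(-D_I)\longrightarrow
\bigoplus_{|I|=2}\cO_Y(-D_I)\longrightarrow\cO_Y
\]
in degrees $-3,\dots,0$, whose maps are the inclusions with simplicial
coboundary signs.
\end{lemma}

\begin{proof}
The Koszul resolution of $\cO_0\otimes\chi$ has a summand
$\cO_{\CC^3}\otimes\chi\kappa(m_I)^{-1}$ in degree $|I|-3$ for each $I$. Apply
$\Psi$ and tensor with $\cL_\chi$. The summand becomes
$\cL_\chi\otimes\cL^{-1}_{\chi\kappa(m_I)^{-1}}$, and multiplication by
$xyz/m_I$ embeds it in $\cO_Y$. These embeddings turn the differentials into
signed inclusions. By Lemma~\ref{lem:min}, the embedding vanishes along $E_v$
to order $1-f_I(v)$. This is a nonnegative integer and $f_I(v)\geq0$, so it
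equals $1$ if $v\in U_I$ and $0$ otherwise.
\end{proof}

For $A=N\setminus B$ as above, let $\cT(A)$ be the total complex of
\begin{equation}\label{eq:T}
\cC(A)\longrightarrow\bigoplus_{|I|=1}\cC(A\cap U_I)
\longrightarrow\bigoplus_{|I|=2}\cC(A\cap U_I),
\end{equation}
where the three terms are placed in degrees $-2,-1,0$ and the maps are the
signed projections. It has a summand $\cO_{V_\rho}$ in degree
$\dim\rho+|I|-2$ for each $\rho\in A$ and $I\in K_\rho$. If we filter $\cT(A)$
by $\dim\rho$, the associated graded complex is
\begin{equation}\label{eq:gr}
\bigoplus_{\rho\in A}\cO_{V_\rho}\otimes
\widetilde C^\bullet(K_\rho)\,[1-\dim\rho],
\end{equation}
where $\widetilde C^\bullet$ denotes the reduced simplicial cochain complex.

\begin{proposition}\label{prop:excision}
Let $B\subset N$ be subcomplexes of $\Sigma$ such that $A=N\setminus B$
contains all the critical points. Then
$\cL_\chi\otimes\Psi(\cO_0\otimes\chi)\cong\cT(A)$ in $D(Y)$. In particular,
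there is at least one critical point.
\end{proposition}

\begin{proof}
The complex $T^\bullet$ is a subcomplex of $\bigoplus_I\cO_Y$. The latter is a
shift of the reduced cochain complex of a $2$-simplex with coefficients in
$\cO_Y$, so it is exact. Passing to the quotient, we see that $T^\bullet$ is
isomorphic in $D(Y)$ to the complex with $\cO_{D_I}$ in degree $|I|-2$. As each
$U_I$ is full, Lemma~\ref{lem:MV} gives $T^\bullet\cong\cT(\Sigma)$. Now
consider
\[
\cT(\Sigma)\twoheadrightarrow\cT(N)\hookleftarrow\cT(A).
\]
The kernel of the first map is $\cT(\Sigma\setminus N)$ and the cokernel of the
second is $\cT(B)$. Both are exact by \eqref{eq:gr}. If there were no critical
point, then $A=\emptyset$ would give $\Psi(\cO_0\otimes\chi)=0$, which is
impossible for an equivalence.
\end{proof}

\subsection{Marked edges}

The first half of the next proof is Nakamura's $G$-igsaw argument
\cite{Nak01}; compare \cite[Corollary~2.3]{Log10}.

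\begin{lemma}\label{lem:edge}
An interior edge $\rho$ is marked with $\chi$ if and only if $K_\rho$ is
disconnected.
\end{lemma}

\begin{proof}
Let $m/m'$ be the ratio attached to $\rho$ in \S\ref{sec:reid}. If two
monomials of equal weight are minimal on $\rho$, then their ratio is a power of
$m/m'$.

By Lemma~\ref{lem:min}, for some weight the two triangles containing $\rho$
have different minimal monomials $n,n'$. We may assume that $n/n'=(m/m')^k$
with $k>0$. Then $m\mid n$ and $m'\mid n'$, so $m$ and $m'$ are minimal on
$\rho$. No other monomial of their weight is minimal on $\rho$, because
$m(m'/m)^l$ is a monomial only for $l=0,1$. So if $\chi$ marks $\rho$, then
$K_\rho$ has two components.

Conversely, let $n,n'$ be monomials of weight $\chi$ which are minimal on
$\rho$ and lie in different components of $K_\rho$. They are coprime, so we may
assume that $n=m^k$ and $n'=(m')^k$. If $k>1$, then the minimal monomial
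$m^{k-1}m'$ joins the two components. Hence $k=1$ and $\chi$ marks $\rho$.
\end{proof}

\section{Critical points}\label{sec:critical}

In this section $\chi\neq\chi_0$, and monomials have weight $\chi$ unless
stated otherwise. Each $K_p$ is then a nonempty graph on at most three
vertices. So $p$ is critical exactly when $K_p$ is a $3$-cycle or is
disconnected. Let $\Gamma$ be the set of points at which $K_p$ is disconnected.
It is the union of $\Gamma_x$, $\Gamma_y$ and $\Gamma_z$, where
\[
\Gamma_i=\{p\in\Gamma : i\text{ is an isolated vertex of }K_p\}.
\]

The complex $K_p$ is a cone with apex $x$ if $x$ divides all the monomials
minimal at $p$. It is also such a cone if $p_x=0$, for then $x^{|G|}m$ is
minimal whenever $m$ is. The same holds for $y$ and $z$. Hence \emph{a critical
point is interior to $\Delta$, and for each variable it has a minimal monomial
prime to that variable}.

\begin{lemma}\label{lem:compare}
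Any two distinct critical points $p,q$ lie in a common $\Gamma_i$.
\end{lemma}

\begin{proof}
Put $r_i=q_i/p_i$. These ratios are not all equal. After permuting the
variables, and exchanging $p$ and $q$ if necessary, we have $r_x<r_y\le r_z$.
Let $m$ be any monomial minimal at $p$ and prime to $z$, and let $n$ be any
monomial minimal at $q$ and prime to $x$. Then
\begin{equation}\label{eq:compare}
q(m)\;\le\; r_y\,p(m)\;\le\; r_y\,p(n)\;\le\; q(n)\;\le\; q(m),
\end{equation}
so equality holds throughout. Thus $m$ is a power of $y$ and is minimal at $q$,
while $n$ is minimal at $p$.

The statement about $m$ shows that $y\in K_p\cap K_q$, that $xy\notin K_p$, and
that $x\in K_p$ only if $xz\in K_p$. As $K_p$ is not a cone with apex $z$, we
get $yz\notin K_p$. So $p\in\Gamma_y$. The statement about $n$ now gives
$yz\notin K_q$.

If $r_y<r_z$, we exchange $p$ with $q$ and $x$ with $z$ to get $q\in\Gamma_y$.
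If $r_y=r_z$, we exchange $y$ with $z$ to get $p\in\Gamma_z$ and $z\in K_q$.
In that case $K_q$ contains $y$ and $z$ but not $yz$. It is not a cone with
apex $x$, so $y$ or $z$ is isolated in it, and $q\in\Gamma_y\cup\Gamma_z$.
\end{proof}

\begin{lemma}\label{lem:arc}
If $\Gamma_z$ is nonempty, then it is obtained from a chain of edges
$v_0v_1\dots v_n$, with $n\ge1$ and distinct vertices, by removing $v_0$ and
$v_n$. The whole chain lies in $U_x\cup U_y$, and some power $z^c$ is minimal
along it.
\end{lemma}

\begin{proof}
The lowest power $z^c$ of weight $\chi$ is minimal at every point of
$\Gamma_z$. Let $\Pi$ be the convex polygon on which $z^c$ is minimal. It
contains the side $e_xe_y$ and an interior point of $\Delta$, so it is
two-dimensional. Removing the open side $e_xe_y$ from its boundary leaves a
closed arc $\gamma$ from $e_x$ to $e_y$.

In the interior of $\Pi$ and on the open side $e_xe_y$, only powers of $z$ are
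minimal. On the other hand, every $q\in\gamma$ lies in $U_x\cup U_y$. This is
clear if $q_x=0$ or $q_y=0$. Otherwise $q$ is interior to $\Delta$, so it lies
in a triangle of $\Sigma$ not contained in $\Pi$, whose minimal monomial is not
a power of $z$. Therefore
\[
\gamma=\Pi\cap(U_x\cup U_y)\qquad\text{and}\qquad
\Gamma_z=\gamma\setminus(U_{yz}\cup U_{xz}).
\]
A monomial in $y,z$ which is minimal at $q$ is minimal at $e_x$ too, and hence
along the segment $qe_x$. So $\Pi\cap U_{yz}$ is a closed connected subset of
$\gamma$, and it contains the end $e_x$, where $y^{|G|}z^c$ is minimal.
Likewise $\Pi\cap U_{xz}$ is a closed connected subset of $\gamma$ containing
$e_y$. Thus $\Gamma_z$ is an open subarc of $\gamma$. By \eqref{eq:cap} it is a
union of open edges and vertices.
\end{proof}

\begin{proposition}\label{prop:shapes}
Exactly one of the following holds.
\begin{enumerate}
\item There is only one critical point. It is an interior vertex $v$, and $K_v$
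is a $3$-cycle. No edge is marked with $\chi$.
\item After permuting the variables, the critical set is $\Gamma=\Gamma_z$, and
$K_p$ has two components for every $p\in\Gamma$. The edges marked with $\chi$
are those of the chain $v_0\dots v_n$ of Lemma~\ref{lem:arc}.
\item For some interior vertex $P$, the critical set is the union of the
segments $Pe_x$, $Pe_y$, $Pe_z$ with the corners removed. The edges marked with
$\chi$ are those in the three segments. Moreover $U_x$ is the triangle
$Pe_ye_z$ and $U_{yz}=\{e_x\}$, and similarly for the other variables.
\end{enumerate}
\end{proposition}

\begin{proof}
The three critical sets have different shapes, so the cases are exclusive. The
statements about marked edges follow from the others by Lemma~\ref{lem:edge}.

If some $K_p$ is a $3$-cycle, then $p$ is the only critical point by
Lemma~\ref{lem:compare}. It is then a vertex by \eqref{eq:cap}, and (1) holds.

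Suppose that some $K_P$ has three components, so that the monomials minimal at
$P$ are $x^a,y^b,z^c$. Let $q=\lambda P+se_y+te_z$ be a point of the triangle
$Pe_ye_z$. For every $m$ we have
\[
q(m)=\lambda P(m)+s\deg_ym+t\deg_zm\;\geq\;\lambda P(x^a)=q(x^a).
\]
If $\lambda>0$, the monomials minimal at $q$ are therefore $x^a$, together with
$y^b$ if $s=0$ and $z^c$ if $t=0$. If $\lambda=0$, then $K_q$ is the point $x$
on the open side $e_ye_z$, the edge $xz$ at $e_y$, and the edge $xy$ at $e_z$.
The same computation in the triangles $Pe_xe_z$ and $Pe_xe_y$ gives (3). Here
$P$ is a vertex because the critical set branches there.

In the remaining case the critical set is $\Gamma$, it is nonempty by
Proposition~\ref{prop:excision}, and each $K_p$ with $p\in\Gamma$ has two
components. If one of these graphs has an edge, say $xy$, then $p$ lies in
$\Gamma_z$ only, and Lemma~\ref{lem:compare} gives $\Gamma=\Gamma_z$. Otherwise
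each of them is a pair of points. Then the connected set $\Gamma_z$ is the
disjoint union of its closed subsets $\Gamma_z\cap U_x$ and $\Gamma_z\cap U_y$,
so $K_p$ is constant on $\Gamma_z$. The same holds on $\Gamma_x$ and
$\Gamma_y$. By Lemma~\ref{lem:compare}, $K_p$ is constant on $\Gamma$. We may
assume that it contains $z$, and again $\Gamma=\Gamma_z$.
\end{proof}

\section{Derived Reid's recipe}\label{sec:recipe}

We apply Proposition~\ref{prop:excision} in each case of
Proposition~\ref{prop:shapes}, and then treat $\chi_0$.

\subsection{The case of a single vertex}

\begin{proposition}\label{prop:vertex}
In case \textup{(1)} we have
$\Psi(\cO_0\otimes\chi)\cong\cL_\chi^{-1}\otimes\cO_{E_v}$.
\end{proposition}

\begin{proof}
Take $A=\{v\}$. Then $\cT(A)=\cO_{E_v}\otimes\widetilde C^\bullet(K_v)[1]$, and
the only reduced cohomology of a $3$-cycle is $\widetilde H^1=\CC$.
\end{proof}

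\subsection{The case of a single chain}

We first check that an internal vertex of the chain is adjacent in $\Sigma$ to
no vertex of the chain except its two neighbours. As before, monomials have
weight $\chi$ unless stated otherwise.

\begin{lemma}\label{lem:chord}
In case \textup{(2)}, let $\tau$ be a simplex of $\Sigma$ whose vertices are
among $v_0,\dots,v_n$. If $\tau$ has a vertex $u\neq v_0,v_n$, then $\tau$
belongs to $\Gamma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:arc} and \eqref{eq:cap}, $z$ is a vertex of $K_\tau$, and it
is isolated because $K_\tau\subset K_u$. So we are done if $x$ or $y$ lies in
$K_\tau$. Suppose instead that $\tau$ has vertices $v\notin U_y$ and
$w\notin U_x$. Then $v\in U_x$ and $w\in U_y$, and by symmetry we may assume
that $u\in U_x$.

Let $p=(u+v)/2$. The graph $K_p=K_u\cap K_v$ consists of the two points $x$ and
$z$. So $p\in\Gamma$, and the monomials minimal at $p$ are $z^c$ and some
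$x^a$. In particular, $x^{a-1}$ is the only monomial of its own weight which is
minimal at $p$. By Lemma~\ref{lem:min} it is minimal on every triangle
containing $p$, and so at $w$. Since $z^c$ is minimal at $w$ and $x^a$ is not,
we obtain
\begin{equation}\label{eq:w}
w(z^c)<w(x^a)\le w(m)\qquad\text{for every $m$ of weight $\chi$ divisible by
$x$}.
\end{equation}

Travel along the chain from $p$ to $w$, and let $q$ be the last point at which
$x^a$ is minimal. Then $q\ne w$, so $q\in\Gamma$. The points just beyond $q$
lie in $U_y$, because $x^a$ is minimal on $\Gamma\setminus U_y$. As $U_y$ is
closed, $K_q$ contains $x$, $y$ and $z$. It has two components and $z$ is
isolated, so some $x^\alpha y^\beta$ with $\alpha,\beta>0$ is minimal at $q$.

Put $r_i=w_i/q_i$. Comparing $q(z^c)=q(x^a)=q(x^\alpha y^\beta)$ with
\eqref{eq:w} gives $r_z<r_x\le r_y$. Every $m$ divisible by $y$ therefore
satisfies
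\[
w(m)>r_z\,q(m)\geq r_z\,q(z^c)=w(z^c).
\]
This contradicts $w\in U_y$.
\end{proof}

\begin{proposition}\label{prop:chain}
In case \textup{(2)}, put $E=E_{v_0}$, $F=E_{v_n}$ and
$Z=E_{v_1}+\dots+E_{v_{n-1}}$. Then
\[
\Psi(\cO_0\otimes\chi)\cong
\begin{cases}
\cL_\chi^{-1}\otimes\cO_{E\cap F}&\text{if }n=1,\\
\cL_\chi^{-1}(-E-F)\otimes\cO_Z\,[1]&\text{if }n\geq2.
\end{cases}
\]
\end{proposition}

\begin{proof}
Take $A=\Gamma$. For each simplex $\rho$ of $\Gamma$, the vertex $z$ is one of
the two components of $K_\rho$, so its indicator function is a cocycle which
spans $\widetilde H^\bullet(K_\rho)$. Hence the summands of $\cT(\Gamma)$ with
$I=\{z\}$ form a subcomplex $\cC(\Gamma)[1]$, and by \eqref{eq:gr} its
inclusion is a quasi-isomorphism.

If $n=1$, then $\Gamma$ is one open edge and $\cC(\Gamma)[1]=\cO_{E\cap F}$. If
$n\geq2$, let $N$ and $B$ be the full subcomplexes on $\{v_0,\dots,v_n\}$ and
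$\{v_0,v_n\}$. Then $\Gamma=N\setminus B$ by Lemma~\ref{lem:chord}, and
$\cC(\Gamma)$ resolves $\cO_Z(-E-F)$ by Lemma~\ref{lem:MV}.
\end{proof}

\subsection{The case of three chains}

\begin{proposition}\label{prop:three}
In case \textup{(3)} we have
$\Psi(\cO_0\otimes\chi)\cong\cL_\chi^{-1}(-E_x-E_y-E_z)\otimes\cV_Z\,[1]$, and
$\cV_Z$ has the local structure stated in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Let $N$ be the full subcomplex on the vertices of the three segments, let $B$
be the full subcomplex on $\{e_x,e_y,e_z\}$, and take $A=N\setminus B$. The
last term of \eqref{eq:T} is zero, since $U_I\subset B$ for $|I|=2$. The
subcomplexes $N\cap U_x$ and $B\cap U_x$ are full, with divisors $Z_x+E_y+E_z$
and $E_y+E_z$, and similarly for $y$ and $z$. By Lemma~\ref{lem:MV}, $\cT(A)$
is quasi-isomorphic to the complex
\[
\cO_Z(-E_x-E_y-E_z)\longrightarrow
\cO_{Z_x}(-E_y-E_z)\oplus\cO_{Z_y}(-E_x-E_z)\oplus\cO_{Z_z}(-E_x-E_y)
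\]
in degrees $-2,-1$, with the map induced by the inclusions of ideal sheaves.
This map is injective, because $Z$ is reduced and the map is nonzero at the
generic point of each component. Its cokernel is the twist by $-E_x-E_y-E_z$ of
the cokernel of \eqref{eq:V}. This proves the formula.

On $Z_x\cap Z_y\cap Z_z$, the map \eqref{eq:V} restricts to a section of a
bundle of rank three, which vanishes nowhere as
$E_x\cap E_y\cap E_z=\emptyset$. On the open set $Z\setminus Z_z$ we have
$Z_x=Z_y=Z$, and \eqref{eq:V} is a section of a bundle of rank two on $Z$. A
zero of this section would give a triangle $e_xe_yv$ of $\Sigma$ with $v$
strictly between $P$ and $e_z$. This is impossible, since the vertex $P$ would
be interior to that triangle. The sets $Z\setminus Z_x$ and $Z\setminus Z_y$
are treated in the same way.
\end{proof}

\subsection{The case of the trivial character}

\begin{proposition}\label{prop:trivial}
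We have $\Psi(\cO_0\otimes\chi_0)\cong\bomega_{\ZF}$. Its cohomology sheaves
are $\omega_{\ZF_2}$ in degree $-2$, $\omega_{\ZF_1}(\ZF_2)$ in degree $-1$,
and zero in all other degrees.
\end{proposition}

\begin{proof}
An invariant monomial $m$ is minimal at $p$ exactly when $p(m)=0$. So
$U_I$ is the face of $\Delta$ on which $p_i=0$ for all $i\in I$. Let $F_i$ be
the sum of the divisors $E_v$ for which the $i$-coordinate of $v$ is positive.
Then $D_I=D_\emptyset-\lcm_{i\in I}F_i$, and $D_\emptyset$ is the principal
divisor of $xyz$. The dual of $T^\bullet$ therefore has the summand
$\cO_Y(-\lcm_{i\in I}F_i)$ in degree $3-|I|$, with signed inclusions as its
maps.

On each toric chart this is the Taylor complex of three squarefree monomials,
which resolves the quotient by the ideal they generate \cite[Chapter~4]{MS05}.
Indeed, in each multidegree it is the reduced chain complex of a possibly empty
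simplex. So $(T^\bullet)^\vee\cong\cO_W[-3]$, where $W=F_x\cap F_y\cap F_z$ is
the reduced union of the strata $V_\rho$ with $\rho$ interior. The last map of
$(T^\bullet)^\vee$ is also the multiplication map
\[
(x,y,z)\colon\cL_{\kappa(x)^{-1}}\oplus\cL_{\kappa(y)^{-1}}\oplus
\cL_{\kappa(z)^{-1}}\longrightarrow\cO_Y,
\]
whose image is generated by the nonconstant invariant monomials. Hence $W=\ZF$
as schemes. Since $\omega_Y\cong\cO_Y$, Grothendieck duality gives
$T^\bullet\cong\mathbf{R}\mathcal{H}om(\cO_{\ZF},\omega_Y[3])=\bomega_{\ZF}$.

As $G$ is nontrivial, every triangle of $\Sigma$ has an interior edge, so
$\ZF=\ZF_1\cup\ZF_2$. The Cartier divisor $\ZF_2$ contains no component of the
reduced curve $\ZF_1$, so the sequence
\[
0\longrightarrow\cO_{\ZF_1}(-\ZF_2)\longrightarrow\cO_{\ZF}
\longrightarrow\cO_{\ZF_2}\longrightarrow0
\]
is exact. Both $\ZF_1$ and $\ZF_2$ are Cohen--Macaulay. Dualizing gives an
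exact triangle
$\omega_{\ZF_2}[2]\to\bomega_{\ZF}\to\omega_{\ZF_1}(\ZF_2)[1]$, and the
cohomology sheaves follow.
\end{proof}

\subsection{Proof of Theorems \ref{thm:pure} and \ref{thm:main}}

Theorem~\ref{thm:pure} is contained in Propositions~\ref{prop:vertex},
\ref{prop:chain} and \ref{prop:three}. The supports are exceptional because
critical simplices are interior.

For Theorem~\ref{thm:main} it remains to match our cases with the rows of the
table. Proposition~\ref{prop:shapes} lists the edges marked with each
$\chi\neq\chi_0$, and by Lemma~\ref{lem:edge} no edge is marked with $\chi_0$.
As for vertices, the last map of $T^\bullet$ shows that the support of
$\cH^0(\Psi(\cO_0\otimes\chi))$ is the locus where $x$, $y$ and $z$ all
annihilate the fibre of $\cL_\chi$. By (S), $\chi$ marks an interior vertex $w$
exactly when this support contains every torus-fixed point of $E_w$. We have
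found that the support is $E_v$ in case (1), and otherwise is empty or a single
toric curve. The compact surface $E_w$ has at least three fixed points, and at
most two of them lie on a given toric curve or on another toric divisor. So
$\chi$ marks $v$ and no other vertex in case (1), and it marks no vertex in the
other cases. \qed

\section{Worked example}

Let $G=\frac15(1,1,3)$, and write $\chi_k=\kappa(x^k)$. The triangulation has
two interior vertices, $P=\frac15(2,2,1)$ and $Q=\frac15(1,1,3)$. Each is
joined to $e_x$ and to $e_y$, and $Q$ is the midpoint of the segment $Pe_z$.
The table shows one critical vertex for each nontrivial character.
{\small
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|l|l|l|}
\hline
\chi & v & \text{minimal monomials at }v & K_v &
\cL_\chi\otimes\Psi(\cO_0\otimes\chi)\\ \hline
\chi_1 & P & x,\ y,\ z^2 & \text{three points} &
\cV_{E_P+E_Q}(-E_x-E_y-E_z)[1]\\
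\chi_2 & P & x^2,\ xy,\ y^2,\ xz^2,\ yz^2,\ z^4 & \text{$3$-cycle} &
\cO_{E_P}\\
\chi_3 & Q & z,\ x^3,\ x^2y,\ xy^2,\ y^3 & \text{point and edge} &
\cO_{E_Q}(-E_x-E_y)[1]\\
\chi_4 & Q & xz,\ yz,\ x^4,\ x^3y,\ \dots,\ y^4 & \text{$3$-cycle} &
\cO_{E_Q}\\ \hline
\end{array}
\]}%
Thus $\chi_1$ marks the three segments from $P$ to the corners, $\chi_3$ marks
the chain $e_xQe_y$, and $\chi_2$ and $\chi_4$ mark $P$ and $Q$. The trivial
character gives $\omega_{E_P+E_Q}[2]$.

This example also shows that the informal description of $\cV_Z$ in
\cite{CCL17}, as $\cO_Z$ away from the locus where the chains meet, has to be
read locally, as in Theorem~\ref{thm:main}. The surface $E_Q$ is ruled over
$\PP^1$. The divisor $E_P$ cuts out a section, and $E_x$ and $E_y$ cut out
fibres. By \eqref{eq:V}, the restriction of $\cV_Z$ to $E_Q\setminus E_P$ is
$\cO(E_x+E_y)$. This is the pullback of $\cO_{\PP^1}(2)$ to an
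$\mathbb{A}^1$-bundle, and so is not trivial.

\begin{thebibliography}{McK80}

\bibitem[BCQ15]{BCQ15}
R.~Bocklandt, A.~Craw and A.~Quintero V\'elez,
\emph{Geometric Reid's recipe for dimer models},
Math. Ann. \textbf{361} (2015), 689--723.

\bibitem[BKR01]{BKR01}
T.~Bridgeland, A.~King and M.~Reid,
\emph{The McKay correspondence as an equivalence of derived categories},
J. Amer. Math. Soc. \textbf{14} (2001), 535--554.

\bibitem[CCL17]{CCL17}
S.~Cautis, A.~Craw and T.~Logvinenko,
\emph{Derived Reid's recipe for abelian subgroups of $\SL_3(\CC)$},
J. Reine Angew. Math. \textbf{727} (2017), 1--48; arXiv:1205.3110.

\bibitem[CL09]{CL09}
S.~Cautis and T.~Logvinenko,
\emph{A derived approach to geometric McKay correspondence in dimension three},
J. Reine Angew. Math. \textbf{636} (2009), 193--236.

\bibitem[Cra05]{Cra05}
A.~Craw,
\emph{An explicit construction of the McKay correspondence for
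$A$-Hilb $\CC^3$}, J. Algebra \textbf{285} (2005), 682--705.

\bibitem[CHT21]{CHT21}
A.~Craw, L.~Heuberger and J.~Tapia Amador,
\emph{Combinatorial Reid's recipe for consistent dimer models},
\'Epijournal G\'eom. Alg\'ebrique \textbf{5} (2021), Art.~4.

\bibitem[CI04]{CI04}
A.~Craw and A.~Ishii,
\emph{Flops of $G$-Hilb and equivalences of derived categories by variation of
GIT quotient}, Duke Math. J. \textbf{124} (2004), 259--307.

\bibitem[CLY26]{CLY26}
A.~Craw, H.-Y.~Lin and R.~Yamagishi,
\emph{The Cautis--Logvinenko conjecture}, arXiv:2607.25982 (2026).

\bibitem[CQV15]{CQV15}
A.~Craw and A.~Quintero V\'elez,
\emph{Cohomology of wheels on toric varieties},
Hokkaido Math. J. \textbf{44} (2015); arXiv:1206.5956.

\bibitem[CR02]{CR02}
A.~Craw and M.~Reid,
\emph{How to calculate $A$-Hilb $\CC^3$},
S\'emin. Congr. \textbf{6}, Soc. Math. France, 2002, 129--154.

\bibitem[KV00]{KV00}
M.~Kapranov and E.~Vasserot,
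\emph{Kleinian singularities, derived categories and Hall algebras},
Math. Ann. \textbf{316} (2000), 565--576.

\bibitem[Log10]{Log10}
T.~Logvinenko,
\emph{Reid's recipe and derived categories},
J. Algebra \textbf{324} (2010), 2064--2087.

\bibitem[McK80]{McK80}
J.~McKay,
\emph{Graphs, singularities, and finite groups},
Proc. Sympos. Pure Math. \textbf{37}, Amer. Math. Soc., 1980, 183--186.

\bibitem[MS05]{MS05}
E.~Miller and B.~Sturmfels,
\emph{Combinatorial commutative algebra},
Graduate Texts in Mathematics \textbf{227}, Springer, 2005.

\bibitem[Nak01]{Nak01}
I.~Nakamura,
\emph{Hilbert schemes of abelian group orbits},
J. Algebraic Geom. \textbf{10} (2001), 757--779.

\bibitem[Rei97]{Rei97}
M.~Reid,
\emph{McKay correspondence}, arXiv:alg-geom/9702016 (1997).

\end{thebibliography}

\end{document}
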